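# Dagger Frobenius monads via self-adjoint intertwiners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Karvonen showed that dagger Frobenius monads are exactly the monads of dagger adjunctions, and that the Kleisli and Frobenius–Eilenberg–Moore categories are the extremal resolutions. We give a short proof. Each algebra determines an endomorphism, the Frobenius law says that this endomorphism is self-adjoint, and algebra homomorphisms are detected by intertwining. The adjoint of an intertwiner of self-adjoint maps is again an intertwiner, and the theorem follows. The original statement also asserts that the comparison functor is full. We show that this clause is false and determine the monads for which it holds. We also give a short proof of the companion theorem on strong monads.

## 1. The theorem, previous work, and what is new

A *dagger category* has a contravariant, involutive, identity-on-objects endofunctor $f\mapsto f^\dagger$. A *dagger functor* is a functor that preserves it. If $\theta$ is a natural transformation between dagger functors, then so is $\theta^\dagger$, as one sees by taking the dagger of the naturality equation.

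Let $(T,\mu,\eta)$ be a monad on a dagger category $\mathbf C$, with $T$ a dagger functor. An algebra $a\colon TA\to A$ is a *Frobenius–Eilenberg–Moore algebra*, or *FEM-algebra*, if

$$
Ta\circ\mu_A^\dagger=\mu_A\circ Ta^\dagger. \tag{1}
$$

These algebras form a full subcategory $\mathrm{FEM}(T)$ of the Eilenberg–Moore category $\mathrm{EM}(T)$. The monad is *dagger Frobenius* if

$$
T\mu_A\circ\mu_{TA}^\dagger=\mu_{TA}\circ T\mu_A^\dagger
$$

for all $A$. This says exactly that every free algebra $(TA,\mu_A)$ satisfies (1).

A *resolution* of $T$ is an adjunction $F\dashv G\colon\mathbf D\to\mathbf C$, with unit $\eta$ and counit $\varepsilon$, such that $T=GF$ and $\mu=G\varepsilon F$. We speak of a *dagger adjunction* or *dagger resolution* when both functors are dagger functors. A *comparison* from $(\mathbf D,F,G)$ to $(\mathbf D',F',G')$ is a functor $L\colon\mathbf D\to\mathbf D'$ with $LF=F'$ and $G'L=G$.

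The main theorem of Heunen and Karvonen is the following [HK16, Theorem 6.9, together with Lemmas 5.4, 6.1 and 6.7].

**Theorem 1.**

**(a)** Let $T$ be a dagger Frobenius monad on $\mathbf C$. The dagger of $\mathbf C$ induces a dagger on $\mathrm{FEM}(T)$, and
$$
(k\colon A\to TB)\ \longmapsto\ k^\ddagger=Tk^\dagger\circ\mu_B^\dagger\circ\eta_B
$$
is a dagger on the Kleisli category $\mathrm{Kl}(T)$. With their canonical adjunctions, both are dagger resolutions of $T$.

**(b)** Conversely, the monad of any dagger adjunction is dagger Frobenius.

**(c)** For every dagger resolution $(\mathbf D,F,G)$ of $T$ there are unique comparisons
$$
\mathrm{Kl}(T)\xrightarrow{\ K\ }\mathbf D\xrightarrow{\ J\ }\mathrm{FEM}(T).
$$
Both are dagger functors, $K$ is full and faithful, and $JK$ is the canonical embedding.

In the arXiv text of [HK16], Theorem 6.9 has one more clause: "$J$ is full". **That clause is false**, as Section 4 shows. Theorem 1 contains every other assertion, under the original hypotheses.

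### Previous proofs

The theory began in [HK15], was developed in [HK16], and is also presented in Karvonen's thesis [K19, Chapter 6]. Its dagger-free antecedents are due to Street [S04] and Lauda [L06].

The most direct later treatment I know is by Poklewski-Koziell [P21]. It constructs $J$ from a universal property of FEM-objects in dagger 2-categories, without asserting fullness, and proves a universal property of $\mathrm{Kl}(T)$. It imports Lemmas 6.1, 6.7 and 6.8 of [HK16], as well as Lauda's result on ambidextrous adjunctions.

| Step | Previous proofs | Here |
|---|---|---|
| Dagger on $\mathrm{FEM}(T)$ | A seven-region diagram | Take the dagger of an intertwining equation |
| Dagger on $\mathrm{Kl}(T)$ | A separate calculation, left to the reader | Inherited from $\mathrm{FEM}(T)$ |
| $J$ lands in $\mathrm{FEM}(T)$ | A second characterization of FEM-algebras, then fullness [HK16] or interchange [P21] | One use of naturality |
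| Part (b) | [L06, Corollary 2.22], or the argument using fullness | A special case of the previous row |

### What is new

1. **The proof of Theorem 1 through an intertwining criterion (Section 3).** It uses only the textbook facts on ordinary monads recalled in Section 2. It needs no result about Frobenius structures, no graphical calculus and no 2-category theory.
2. **A counterexample to fullness, and an exact replacement for that clause (Section 4).** I know of no earlier counterexample, although I have not checked how the clause is worded in [K19] or in the 2017 journal revision of [HK16].
3. **A proof of the companion theorem on strong monads by transport of structure (Section 5).**

Several ingredients are known. The operation $g\mapsto\widehat g$ below is ordinary co-Kleisli extension, and the elementary identities behind Lemma 2 also occur in the diagram of [HK16]. Isolating them as an equivalence lets one calculation serve for both $f$ and $f^\dagger$. Identity (2) appears in [P21]. Pulling a dagger back along a full and faithful functor, and deducing (b) from free algebras, both appear in [HK16].

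Sections 4–6 are not used in the proof of Theorem 1.

## 2. Ordinary monads

We use the following dagger-free facts [M, VI.2, VI.3, VI.5]. Every monad $T$ has the resolutions $(\mathrm{Kl}(T),F_T,G_T)$ and $(\mathrm{EM}(T),F^T,U)$. For every resolution $(\mathbf D,F,G)$ there are unique comparisons $K\colon\mathrm{Kl}(T)\to\mathbf D$ and $J\colon\mathbf D\to\mathrm{EM}(T)$. They are given by

$$
KA=FA,\quad Kk=\varepsilon_{FB}\circ Fk;\qquad\quad JX=(GX,G\varepsilon_X),\quad Jh=Gh,
$$

where $k\colon A\to TB$.

On hom-sets, $K$ is the adjunction bijection $\mathbf C(A,GFB)\cong\mathbf D(FA,FB)$, so it is full and faithful. The composite $E=JK$ is the canonical embedding

$$
EA=(TA,\mu_A),\qquad Ek=\mu_B\circ Tk .
$$

It is also full and faithful, with inverse $h\mapsto h\circ\eta_A$ on hom-sets.

Finally, an arrow $h\colon FA\to X$ is determined by $Gh$, because its adjoint transpose is $Gh\circ\eta_A$.

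## 3. Proof of Theorem 1

Let $T$ be a monad whose functor preserves daggers. For $g\colon TA\to B$, put

$$
\widehat g=Tg\circ\mu_A^\dagger\colon TA\to TB .
$$

The two sides of (1) are $\widehat a$ and $(\widehat a)^\dagger$. So **an algebra $(A,a)$ is FEM exactly when $\widehat a$ is self-adjoint.**

**Lemma 2.** For any arrows $a\colon TA\to A$, $b\colon TB\to B$ and $f\colon A\to B$,

$$
f\circ a=b\circ Tf\quad\Longleftrightarrow\quad Tf\circ\widehat a=\widehat b\circ Tf .
$$

*Proof.* The map $g\mapsto\widehat g$ sends $f\circ a$ to $Tf\circ\widehat a$. By naturality of $\mu^\dagger$, it sends $b\circ Tf$ to $\widehat b\circ Tf$. It is injective, because naturality of $\eta^\dagger$ and the unit law give

$$
\eta_B^\dagger\circ\widehat g=g\circ(\mu_A\circ\eta_{TA})^\dagger=g. \qquad\square
$$

**Proof of (a).** Let $f\colon(A,a)\to(B,b)$ be a homomorphism of FEM-algebras. By Lemma 2, $Tf\circ\widehat a=\widehat b\circ Tf$. Since $\widehat a$ and $\widehat b$ are self-adjoint, taking daggers gives

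$$
\widehat a\circ Tf^\dagger=Tf^\dagger\circ\widehat b .
$$

By Lemma 2 again, $f^\dagger$ is a homomorphism. Hence $\mathrm{FEM}(T)$ is a dagger category.

It contains the free algebras, so the resolution $F^T\dashv U$ restricts to it. Both functors preserve daggers, since $F^Tf=Tf$ and $Uf=f$.

Because $E\colon\mathrm{Kl}(T)\to\mathrm{FEM}(T)$ is full and faithful, the equation $E(k^\ddagger)=(Ek)^\dagger$ defines a dagger on $\mathrm{Kl}(T)$. Explicitly,
$$
k^\ddagger=(Ek)^\dagger\circ\eta_B=Tk^\dagger\circ\mu_B^\dagger\circ\eta_B .
$$
The functor $G_T=UE$ preserves daggers. So does $F_T$, because $EF_T=F^T$ does and $E$ is a faithful dagger functor.

**Proof of (b).** Let $F\dashv G$ be a dagger adjunction with monad $T$. For $X\in\mathbf D$, let $a=G\varepsilon_X$ be the structure map of $JX$. Naturality of $\varepsilon^\dagger$ at the arrow $\varepsilon_X$ gives

$$
\widehat a=G\big(FG\varepsilon_X\circ\varepsilon_{FGX}^\dagger\big)=G\big(\varepsilon_X^\dagger\circ\varepsilon_X\big)=a^\dagger\circ a. \tag{2}
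$$

This is self-adjoint, so every $JX$ is FEM. In particular, every free algebra $JFA$ is FEM. That is, $T$ is dagger Frobenius.

**Proof of (c).** By (2), $J$ lands in $\mathrm{FEM}(T)$. It preserves daggers because $Jh=Gh$.

For $k\colon A\to TB$, the functor $G$ sends both $K(k^\ddagger)$ and $(Kk)^\dagger$ to $(G_Tk)^\dagger$. Both are arrows $FB\to FA$, so they are equal. Thus $K$ preserves daggers.

The remaining assertions are the dagger-free facts of Section 2. $\blacksquare$

## 4. The fullness clause

**Proposition 3.** For a dagger Frobenius monad $T$, the following are equivalent.

1. The comparison $J\colon\mathbf D\to\mathrm{FEM}(T)$ is full for every dagger resolution of $T$.
2. Every FEM-algebra is a retract, in $\mathrm{FEM}(T)$, of a free algebra.

*Proof.* Assume condition 2. The functor $J$ is bijective on arrows $FA\to X$, because the two adjunctions identify both hom-sets with $\mathbf C(A,GX)$, compatibly with $J$. Taking daggers shows that it is also bijective on arrows $X\to FA$.

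Since $JX$ is a retract of some $JFA$, every homomorphism $JX\to JY$ factors through $JFA$. Both factors lift to $\mathbf D$, so $J$ is full.

Now assume condition 1. Define a category $\mathbf D$ whose objects are pairs $(M,i)$, with $M$ an FEM-algebra and $i\in\{0,1\}$. Its arrows $(M,i)\to(N,j)$ are the homomorphisms $M\to N$ that factor in $\mathrm{FEM}(T)$ through a free algebra, together with the identity when $(M,i)=(N,j)$. These arrows are closed under composition and, by Theorem 1(a), under daggers.

Put $FA=(F^TA,0)$, and let $G$ be the forgetful functor to $\mathbf C$. Every homomorphism out of a free algebra is allowed, so

$$
\mathbf D\big(FA,(N,j)\big)=\mathrm{FEM}(T)(F^TA,N)\cong\mathbf C(A,UN).
$$

The unit and counit are those of $F^T\dashv U$, so this is a dagger resolution of $T$. Its comparison $J$ forgets the index.

By fullness, $1_M$ is an arrow $(M,0)\to(M,1)$. These objects are distinct, so $1_M$ factors through a free algebra. $\square$

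**Example 4 ($J$ need not be full).** Let $\mathbf C$ have objects $\mathbb Z^n$, integer matrices as arrows, and transposition as dagger. Consider the monad given by tensoring with the group ring of the group of order two:

$$
TA=A\oplus A,\qquad Tf=f\oplus f,\qquad \eta(x)=(x,0),\qquad \mu\big((x,y),(z,w)\big)=(x+w,\ y+z).
$$

Its algebras are the maps $a(x,y)=x+uy$ with $u^2=1$, and its homomorphisms are the matrices intertwining these involutions. Since $\mu^\dagger(x,y)=((x,y),(y,x))$, we have

$$
\widehat a=\begin{pmatrix}1&u\\u&1\end{pmatrix}.
$$

So an algebra is FEM exactly when $u$ is symmetric. For a free algebra, $u$ swaps the two summands, so $T$ is dagger Frobenius.

The algebra $M=\mathbb Z$ with $u=1$ is also FEM. Any homomorphism $s\colon M\to F^TA$ has $s(1)=(v,v)$ for some $v$. Any homomorphism $r\colon F^TA\to M$ has $r(v,0)=r(0,v)$. Hence $rs(1)=2r(v,0)$ is even, and $M$ is not a retract of a free algebra. For the resolution constructed in Proposition 3, $J$ is therefore not full.

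**Remark.** The clause does hold when $\mathbf C$ is the category of Hilbert spaces, or of finite-dimensional Hilbert spaces. There the structure map $a$ of an FEM-algebra is surjective, so $aa^\dagger$ is invertible. By Theorem 1(a), the section $a^\dagger(aa^\dagger)^{-1}$ of $a\colon(TA,\mu_A)\to(A,a)$ is a homomorphism, and Proposition 3 applies.

## 5. Strong monads

Let $\mathbf C$ be a monoidal dagger category. This means that $(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$, and that the coherence maps $\lambda$, $\rho$ and $\alpha\colon A\otimes(B\otimes C)\to(A\otimes B)\otimes C$ are *unitary*: their daggers are their inverses.

Following [HK16], a dagger endofunctor $S$ is *strong* if it is equipped with natural unitaries $\mathrm{st}_{A,B}\colon A\otimes SB\to S(A\otimes B)$ satisfying

$$
\mathrm{st}\circ\alpha=S\alpha\circ\mathrm{st}\circ(1\otimes\mathrm{st}),\qquad S\lambda\circ\mathrm{st}=\lambda. \tag{3}
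$$

A natural transformation $\theta\colon S\to S'$ is *strong* if $\theta\circ\mathrm{st}=\mathrm{st}'\circ(1\otimes\theta)$. The composite $SS'$ has strength $S(\mathrm{st}')\circ\mathrm{st}$, and the identity functor has the identity strength. A monad is *strong* if $T$, $\mu$ and $\eta$ are.

A monoid $(B,m,e)$ is *dagger Frobenius* if, suppressing associators,
$$
(m\otimes1)\circ(1\otimes m^\dagger)=(1\otimes m)\circ(m^\dagger\otimes1).
$$

**Theorem 5** ([HK16, Theorem 8.4]). The assignments $B\mapsto-\otimes B$ and $T\mapsto TI$ form an equivalence between dagger Frobenius monoids in $\mathbf C$ and strong dagger Frobenius monads on $\mathbf C$.

Morphisms are monoid homomorphisms and strong monad morphisms. The theorem also holds if morphisms on both sides are required to preserve the comultiplication and counit.

The original proof checks the Frobenius law for $TI$ with a 23-region diagram. It also uses two further diagrams, an invertibility lemma, and an adjunction between monoids and strong monads. We instead establish the equivalence before introducing any multiplication. The device is the one Joyal and Street use to strictify monoidal categories [JS93]; see also [B23, Section 7].

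*Proof.* Let $\mathbf S$ be the category of strong dagger endofunctors and strong transformations, with tensor product $S\odot S'=S'S$. If $\theta$ is strong, then so is $\theta^\dagger$: take the dagger of the defining equation and use unitarity of the strengths. So $\mathbf S$ is a monoidal dagger category. By definition, its dagger Frobenius monoids are the strong dagger Frobenius monads.

Define a dagger functor $R\colon\mathbf C\to\mathbf S$ by $RB=-\otimes B$, with strength $\alpha$. It is monoidal, with unitary constraints

$$
\alpha^{-1}\colon RB\odot RB'\to R(B\otimes B'),\qquad \rho^{-1}\colon\mathrm{Id}\to RI .
$$

All the required equations are instances of naturality or of Mac Lane's coherence theorem [M, VII.2].

For $S\in\mathbf S$, consider the natural unitary

$$
u_A=S\rho_A\circ\mathrm{st}_{A,I}\colon A\otimes SI\to SA .
$$

It is strong. Indeed, (3), the identity $\rho_{A\otimes B}\circ\alpha=1\otimes\rho_B$, and naturality of $\mathrm{st}$ give

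$$
u_{A\otimes B}\circ\alpha=S(1\otimes\rho_B)\circ\mathrm{st}_{A,B\otimes I}\circ(1\otimes\mathrm{st}_{B,I})=\mathrm{st}_{A,B}\circ(1\otimes u_B).
$$

It is natural in $S$, since a strong $\theta\colon S\to S'$ satisfies

$$
\theta_A\circ u_A=S'\rho_A\circ\theta_{A\otimes I}\circ\mathrm{st}_{A,I}=u'_A\circ(1\otimes\theta_I).
$$

The unitaries $u\colon R(SI)\to S$ and $\lambda\colon(RB)I\to B$ therefore make $R$ an equivalence, with inverse $S\mapsto SI$.

A monoidal equivalence induces an equivalence between categories of monoids. Here the monoid corresponding to $T$ is $TI$, with the unique structure making $u\colon R(TI)\to T$ a monoid isomorphism. Evaluating at $I$, where $u_I=\lambda$, shows that this is the usual structure $m=\mu_I\circ u_{TI}$, $e=\eta_I$.

It remains to match the Frobenius laws. The constraints of $R$ are unitary, so the two sides of the law for $RB$ are the $R$-images of the two sides for $B$, conjugated by the same constraint. As $R$ is faithful, $B$ is dagger Frobenius if and only if $RB$ is. Transport along a unitary commutes with daggers, so $R(TI)$ is dagger Frobenius if and only if $T$ is. The equivalence thus restricts as claimed.

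Finally, a homomorphism preserves the comultiplication and counit exactly when its dagger is also a homomorphism. Both functors preserve this condition, and the unitary isomorphisms $u$ and $\lambda$ satisfy it. $\blacksquare$

## 6. The 2-categorical form

For completeness, we deduce the formal statements [HK16, Theorems 7.4 and 7.5]. The deduction follows [S72] and [P21].

Applied to the resolution $\mathrm{FEM}(T)$, identity (2) gives $\widehat a=a^\dagger a$ for every FEM-algebra of a dagger Frobenius monad. Since $a^\dagger a$ is always self-adjoint, an algebra is FEM if and only if

$$
\mu_A\circ Ta^\dagger=a^\dagger\circ a. \tag{4}
$$

Let $(C,t)$ be a dagger Frobenius monad in a dagger 2-category $\mathcal K$. In the 2-category $\mathrm{DFMonad}(\mathcal K)$ of [HK16], a morphism $(X,1)\to(C,t)$ is by definition an algebra satisfying (4) for the monad $t\circ-$ on $\mathcal K(X,C)$. A 2-cell is a homomorphism whose dagger is also a homomorphism, and the second condition is automatic by Theorem 1(a). Hence

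$$
\mathrm{DFMonad}(\mathcal K)\big((X,1),(C,t)\big)=\mathrm{FEM}\big(\mathcal K(X,t)\big). \tag{5}
$$

For $\mathcal K=\mathbf{DagCat}$, all these conditions are checked componentwise. So (5) is the dagger category of dagger functors $X\to\mathrm{FEM}(t)$, 2-naturally in $X$. Thus $\mathrm{FEM}$ is right 2-adjoint to $X\mapsto(X,1)$, which is Theorem 7.5.

For general $\mathcal K$, the free–forgetful resolutions of the monads $\mathcal K(X,t)$ are 2-natural in $X$. If $X\mapsto(X,1)$ has a right 2-adjoint, then (5) is representable. The 2-categorical Yoneda lemma then turns these resolutions into an adjunction in $\mathcal K$ inducing $t$, which is Theorem 7.4.
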